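\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gap}{gap}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CO}{\mathbb{C}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
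\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\zero}{\mathbf{0}}

\title[Optimal effective Hamiltonians]{Optimal Effective Hamiltonians for a Graph with an Arbitrary Small Compact Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach $N$ leads to a compact metric graph of total length at most $\ve$, carrying a Schr\"odinger operator with arbitrary self-adjoint vertex conditions. No scale invariance is assumed, and the number of edges may grow without bound as $\ve\to0$. We find the exact order of the worst norm resolvent error made when this core is replaced by the best vertex with $m$ internal states.

Besides $N$ and $m$, the order depends on two numbers only: a bound $K/\ve$ on the total attractive interaction, and a bound $d+1$ on the number of pieces on which the vertex conditions force $|\psi|$ to be continuous. The error tends to zero if and only if $m\ge d+\lfloor\sqrt K\rfloor$, and the exponents that occur are $0$, $1/2$, $3/2$, $5/3$ and $2$. For an individual core we prove a two-sided error estimate, which gives a necessary and sufficient condition for convergence to a vertex coupling.
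\end{abstract}

\maketitle

\begin{footnotesize}
\emph{Keywords:} Metric graphs; shrinking edges; norm resolvent convergence; point interactions with internal structure.

\emph{MSC 2020:} 81Q35; 47A10; 34B45.
\end{footnotesize}

\section{Introduction}

Seen from a distance, a small network with a few long wires attached to it looks like a star-graph. It is natural to try to describe it by a single vertex. Such a description is most useful when the network is complicated, so one would like error bounds that do not depend on its complexity.

Cacciapuoti \cite{C} proved an approximation theorem for a fixed compact graph, the \emph{core}, shrunk by a factor $\ve$. The potential is scaled by $\ve^{-2}$ and the Robin parts of the vertex conditions by $\ve^{-1}$. The limit is a scale invariant vertex coupling, determined by the kernel of an auxiliary Hamiltonian on the core. The error in the resolvent is $O(\ve)$ if this kernel is trivial and $O(\ve^{1/2})$ in general \cite[Theorems 2.12 and 2.13]{C}. The constants depend on the chosen core.

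Here we drop both the scaling assumption and the fixed graph. The topology, the ratios of the edge lengths, the potential and the vertex conditions may all change with $\ve$. We keep track of three quantities, defined in Section \ref{s:2}.
\begin{itemize}
\item[(i)] The total length of the core is at most $\ve$.
\item[(ii)] The negative parts of the potential and of the vertex interactions have total mass at most $K/\ve$. The positive parts are unrestricted.
\item[(iii)] The core consists of at most $d+1$ \emph{clusters}, on each of which the vertex conditions force $|\psi|$ to be continuous. A connected graph with Kirchhoff, $\delta$ or Dirichlet conditions and any magnetic phases has $d=0$.
\end{itemize}
Each family studied in \cite{C} satisfies these conditions with fixed $K$ and $d$.

At this level of generality a vertex coupling is not always enough, because the core can trap states of finite energy that remain coupled to the leads. We therefore allow the effective vertex to carry $m$ internal states. Our main result, Theorem \ref{t:main}, gives the exact order of the worst error of the best such approximation, for all values of $N$, $K$, $d$ and $m$. In particular, $d+\lfloor\sqrt K\rfloor$ internal states suffice for all cores, and no smaller number does. For $d=0$, uniform approximation by ordinary vertex couplings is possible exactly when $K<1$.

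Three further results complete the picture. Theorem \ref{t:explicit} builds an effective Hamiltonian with uniform error $O(\ve^{3/2})$ from the spectral data of the auxiliary Hamiltonian. Theorem \ref{t:single} gives the distance between any one core and any vertex coupling, up to constants independent of both. It contains the theorems of \cite{C} and identifies their exact rates. Theorem \ref{t:attain} shows that, for $d=0$ and $N\geq2$, all vertex couplings occur as limits exactly when $K\geq N^2$.

The proof of the main result has two steps. A resolvent formula reduces the problem to the singular values of an embedding that involves the core alone. These are estimated by choosing a few points such that the quadratic form is coercive on the functions vanishing there. The resolvent formula is an operator version of the static condensation used in structural mechanics \cite{Guyan,MacNeal}. The choice of points adapts the tree partition argument of Solomyak \cite{Sol}, who bounded the eigenvalues of weighted Laplacians by the total length times the mass of the weight; see also Friedlander \cite{Fr}. The appearance of $\sqrt K$ in eigenvalue counting is due to \cite{Sol}.

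Apart from \cite{C}, the closest works are \cite{BLS} and \cite{Bor}. Berkolaiko, Latushkin and Sukhtaiev \cite{BLS} let edges shrink at arbitrary rates, with fixed vertex conditions and uniformly bounded potentials. They prove convergence under a non-resonance condition, through a bound on the resolvent on the short edges. Borisov \cite{Bor} treats a uniformly scaled core with general coefficients, analytic in $\ve$ after rescaling. Under another non-resonance condition he obtains convergent expansions of the resolvent, and he shows that the limit can have a Robin part. Resonant situations and escaping eigenvalues are studied in \cite{BBK,BBKR,BCdV}. In all these papers the combinatorial graph is fixed. We give no higher order expansions, but our estimates are uniform over all graphs and need no non-resonance condition.

Point interactions with internal structure are due to Pavlov \cite{Pav}. They also arise from thin domains with large vertex regions \cite{KZ,EP,CEK}. Cheon, Exner and Turek \cite{CET} proved that every vertex coupling is a limit of shrinking graphs with $\delta$-interactions and magnetic fields. Theorem \ref{t:attain} adds the least attraction for which this holds.

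Section \ref{s:2} contains the definitions and the statements. Section \ref{s:3} presents the resolvent formulae, and Section \ref{s:4} the coercivity estimates. The theorems are proved in Section \ref{s:5}. Appendix \ref{a:A} proves the resolvent formulae and Appendix \ref{a:B} the partition lemma.

\subsection*{Index of notation}
\begin{itemize}
\item $H$, $R_z$: full Hamiltonian and its resolvent.
\item $\mathring H^{in}$: auxiliary Hamiltonian on the core.
\item $H_\LL$, $R^\LL_z$: Hamiltonian on the leads with vertex coupling $\LL$, and its resolvent.
\item $H^{[M]}$, $R^{[M]}_z$: effective Hamiltonian of Definition \ref{d:explicit}, and its resolvent.
\item $\Cl(\ve,K,d)$: class of cores of Definition \ref{d:class}.
\end{itemize}

\section{Preliminaries and main results}\label{s:2}

\subsection{Basic notions and notation}
We use \cite{BK} as a reference for metric graphs. Scalar products are antilinear in the first argument. We write $|S|$ for the length of a subset $S$ of a graph, and $A_-\ge0$ for the negative part of a function or Hermitian matrix $A$. The relation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

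At a vertex $v$, let $\Psi(v)$ and $\Psi'(v)$ be the vectors of values and outgoing derivatives of $\psi$, indexed by the edge ends at $v$. Every self-adjoint vertex condition has the form
\begin{equation}\label{vc}
P_v^\perp\Psi(v)=0,\qquad P_v\Psi'(v)=\Theta_vP_v\Psi(v),
\end{equation}
with $P_v$ an orthogonal projection and $\Theta_v$ Hermitian in $\Ran P_v$ \cite[Th.~1.4.4]{BK}.

We fix $N\geq1$ \emph{leads}. Each is a half-line or a segment starting at $x=0$. They carry a bounded real potential $B^{out}$, and a self-adjoint condition is imposed at the far end of each segment. Let $\HH^{out}$ be their $L^2$-space. Let $T^{out}\psi=-\psi''+B^{out}\psi$ on the edgewise $H^2$ functions that satisfy the conditions at the far ends, and put
\[
\gamma\psi:=(\Psi(\zero),\Psi'(\zero))=\big((\psi_j(0))_j,(\psi_j'(0))_j\big)\in\CO^{2N}.
\]
The map $\gamma$ is bounded for the graph norm of $T^{out}$ and has a bounded right inverse. Moreover,
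\begin{equation}\label{green}
(T^{out}\phi,\psi)-(\phi,T^{out}\psi)=\omega(\gamma\phi,\gamma\psi),\qquad \omega\big((q,q'),(p,p')\big):=(q',p)-(q,p').
\end{equation}

A \emph{coupling} is a subspace $\LL=\{(p,p'):P^\perp p=0,\ Pp'=\Theta Pp\}$ of $\CO^{2N}$, with $P$ and $\Theta$ as in \eqref{vc}. These are exactly the subspaces for which the restriction $H_\LL$ of $T^{out}$ to $\{\gamma\psi\in\LL\}$ is self-adjoint. We set
\[
\gap(\LL,\LL'):=\max\{|\omega(\xi,\xi')|:\xi\in\LL,\ \xi'\in\LL',\ |\xi|=|\xi'|=1\}.
\]
Since $(q,q')\mapsto(q',-q)$ maps $\LL$ onto $\LL^\perp$, this is the norm of the difference of the orthogonal projections onto $\LL$ and $\LL'$.

\subsection{Graphs with a small compact core}
A \emph{core} consists of:
\begin{itemize}
\item a compact metric graph $\GG^{in}$ with finitely many edges, not necessarily connected;
\item a bounded real potential $B$ on $\GG^{in}$;
\item \emph{connecting vertices} $v_1,\dots,v_N$, not necessarily distinct, where the leads are attached;
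\item a condition \eqref{vc} at each vertex, the lead ends being counted among the edge ends.
\end{itemize}

Call two edge ends $e,e'$ at $v$ \emph{equivalent} if $|\xi_e|=|\xi_{e'}|$ for all $\xi\in\Ran P_v$. If all ends are equivalent, $v$ is of \emph{$\delta$-type}. Then either $v$ is a Dirichlet vertex, or the values agree up to fixed phases and $(\Psi(v),\Theta_v\Psi(v))=\alpha_v|\psi(v)|^2$. The real number $\alpha_v$ is the \emph{strength} of $v$. The Kirchhoff condition has strength zero and no phases.

Split each vertex of $\GG^{in}$ into one vertex for each equivalence class. A class made only of lead ends becomes an isolated point. We denote the resulting graph by $\widetilde\GG$ and call its connected components \emph{clusters}. Let $\tilde v_j\in\widetilde\GG$ be the class of the $j$-th lead. Let $\mu$ be the measure on $\widetilde\GG$ given by $B_-\,dx$ plus, for each edge end at each vertex $v$, a mass $\|(\Theta_v)_-\|$ at the class of that end. A vertex of $\delta$-type and strength $\alpha_v$ thus carries the mass $(\alpha_v)_-$.

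\begin{Definition}\label{d:class}
Let $0<\ve\le1$, $K\ge0$, and let $d\geq0$ be an integer. The class $\Cl(\ve,K,d)$ consists of the cores with at most $d+1$ clusters and with
\[
|\GG^{in}|\le\ve,\qquad \mu(\widetilde\GG)\le K/\ve .
\]
Throughout, $k:=\lfloor\sqrt K\rfloor$ and $\bar k:=\max\{k,1\}$.
\end{Definition}

\subsection{Full Hamiltonian}
Put $\HH^{in}=L^2(\GG^{in})$ and $Tu=-u''+Bu$. Let $\DD$ be the space of triples $\bu=(u,p,p')$, with $u$ edgewise $H^2$ and $p,p'\in\CO^N$, that satisfy \eqref{vc} at all vertices of the core when $p_j$ and $p_j'$ are used as the value and the derivative on the $j$-th lead. The full Hamiltonian is the self-adjoint operator in $\HH=\HH^{out}\oplus\HH^{in}$ given by
\[
D(H)=\{(\psi,u):\psi\in D(T^{out}),\ (u,\gamma\psi)\in\DD\},\qquad H(\psi,u)=(T^{out}\psi,Tu).
\]
We fix $z\in\CO\setminus\RE$ and write $R_z=(H-z)^{-1}$.

Similarly, let $\FF$ be the space of pairs $\bw=(w,q)$, with $w$ edgewise $H^1$ and $q\in\CO^N$, whose vectors of values $W(v)$ satisfy $P_v^\perp W(v)=0$. An element of $\DD$ defines one of $\FF$ by forgetting $p'$. On $\FF$ consider the Hermitian form
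\[
\fa(\bw,\bu):=(w',u')+(w,Bu)+\sum_v(W(v),\Theta_vU(v)),\qquad \fa[\bw]:=\fa(\bw,\bw).
\]
Let $(u,p)\in\FF$ with $u$ edgewise $H^2$. Integration by parts shows that $(u,p,p')\in\DD$ if and only if
\begin{equation}\label{weak}
\fa(\bw,\bu)=(w,Tu)+(q,p')\qquad\text{for all }\bw=(w,q)\in\FF .
\end{equation}

The modulus of $\bw\in\FF$ is a continuous function $|\bw|$ on $\widetilde\GG$. It is edgewise $H^1$, its derivative is bounded by $|w'|$, and $|\bw|(\tilde v_j)=|q_j|$. Requiring $|\bw|$ to vanish at a given point is one linear condition on $\bw$. By the definition of $\mu$,
\begin{equation}\label{lower}
\fa[\bw]\ge\|w'\|^2-\int|\bw|^2\,d\mu .
\end{equation}

\subsection{Auxiliary Hamiltonian and related quantities}
Suppose that all clusters have positive length. Then the component $q$ of $(w,q)\in\FF$ is determined by $w$, and we write $q=\tau w$. In this case $\fa$ is a closed form in $\HH^{in}$, and the associated operator $\mathring H^{in}$ is the \emph{auxiliary Hamiltonian}. For Kirchhoff connecting vertices it is the operator used in \cite{C}. We denote its eigenvalues by $\la_1\le\la_2\le\dots$, choose orthonormal eigenfunctions $\varphi_n$, and put $c_n:=\tau\varphi_n\in\CO^N$.

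The following objects are defined for every core. The \emph{hidden zero modes} and the \emph{zero energy Cauchy data} are
\[
Z:=\{u:(u,0,0)\in\DD,\ Tu=0\},\qquad \LL_0:=\{(p,p'):(u,p,p')\in\DD,\ Tu=0\text{ for some }u\}.
\]
Let $\Lambda$ be the orthogonal projection onto $Z$. The space $\DD$ is a Hilbert space with the norm
\[
\|\bu\|_\DD^2:=\|u\|^2+\|Tu\|^2+|p|^2+|p'|^2 .
\]
For a finite dimensional subspace $V\subset\HH^{in}$ and an integer $m\ge0$, set
\begin{equation}\label{sigma}
\sigma(V):=\sup_{\bu\in\DD\setminus\{0\}}\frac{\dist(u,V)}{\|\bu\|_\DD},\qquad \sigma_m:=\min_{\dim V\le m}\sigma(V).
\end{equation}
Thus $1\geq\sigma_0\ge\sigma_1\ge\dots$ are the singular values of the compact map $\bu\mapsto u$ from $\DD$ to $\HH^{in}$.

\subsection{Effective Hamiltonians}
\begin{Definition}
An \emph{effective Hamiltonian with at most $m$ internal states} is a self-adjoint operator in $\HH^{out}\oplus V$, with $V\subset\HH^{in}$ and $\dim V\le m$, that extends $H_{min}:=T^{out}|_{\Ker\gamma}$.
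\end{Definition}
For $m=0$ these are the operators $H_\LL$. Resolvents of effective Hamiltonians are always extended by zero to $\HH$.

\begin{Definition}\label{d:explicit}
Suppose that all clusters have positive length, and identify the span of $\varphi_1,\dots,\varphi_m$ with $\CO^m$. For a Hermitian $N\times N$ matrix $M$, define $H^{[M]}$ by
\[
\begin{gathered}
D(H^{[M]})=\Big\{(\psi,a)\in D(T^{out})\oplus\CO^m:\ \Psi(\zero)=\sum_{n\le m}a_nc_n+M\Psi'(\zero)\Big\},\\
H^{[M]}(\psi,a)=\Big(T^{out}\psi,\ \big(\la_na_n-(c_n,\Psi'(\zero))\big)_{n\le m}\Big).
\end{gathered}
\]
\end{Definition}

\subsection{Main results}
Unless otherwise stated, the positive constants $c$ and $C$ may depend on the leads, on $z$, and on the parameters $K,d,m,\kappa$ of the statement. They depend neither on the core nor on $\ve$. Put
\[
E_m(\ve,K,d):=\sup_{\Cl(\ve,K,d)}\ \inf_{\widetilde H}\big\|R_z-(\widetilde H-z)^{-1}\big\|,
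\]
where $\widetilde H$ runs over the effective Hamiltonians with at most $m$ internal states.

\begin{Theorem}\label{t:main}
Let $K\ge0$, and let $d,m\ge0$ be integers. Call the parameters \emph{critical} if $K=k^2\geq1$ and $m-d=N+k-1$. For all sufficiently small $\ve$,
\[
E_m(\ve,K,d)\asymp
\begin{cases}
1&\text{if } m-d<k,\\
\ve^{1/2}&\text{if } m-d=k=0,\\
\ve^{3/2}&\text{if } \bar k\le m-d<N+k\text{ and the parameters are not critical},\\
\ve^{5/3}&\text{if the parameters are critical},\\
\ve^{2}&\text{if } m-d\ge N+k.
\end{cases}
\]
The same holds if the connecting vertices are required to be distinct and of Kirchhoff type.
\end{Theorem}

\begin{Theorem}\label{t:explicit}
Consider a core in $\Cl(\ve,K,d)$ whose clusters all have length at least $\kappa\ve$, where $\kappa>0$. Let $m\ge d+\bar k$. Then $\la_{m+1}\ge c\ve^{-2}$, and the matrix
\[
M:=\sum_{n>m}\la_n^{-1}c_n(c_n,\cdot)
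\]
satisfies $0\le M\le C\ve$. The operators $H^{[M]}$ and $H^{[0]}$ are self-adjoint, and
\[
\|R_z-R_z^{[M]}\|\le C\ve^{3/2},\qquad \|R_z-R_z^{[0]}\|\le C\ve .
\]
The compression of $R_z-R_z^{[M]}$ to $\HH^{out}$ has norm at most $C\ve^3$.
\end{Theorem}

For $d=0$ the assumption on the clusters is no restriction, since $\ve$ can be replaced by $|\GG^{in}|$.

\begin{Remark}
The internal states can be visible from the leads. Take a star with $N$ edges of length $\ell=\ve/N<1$, a Dirichlet center, and strength $-1/\ell$ at the tips. Attach one lead to each edge, with Kirchhoff conditions, at distance $\ell^{3/2}$ from the center. This core is in $\Cl(\ve,N^2,0)$. For $n\le N$ one has $\la_n=0$ and $\varphi_n=\sqrt3\,\ell^{-3/2}x$ on the $n$-th edge, so $c_n$ is $\sqrt3$ times the $n$-th basis vector. By Theorem \ref{t:explicit} with $m=N$, the limit on the leads obeys the energy dependent condition $z\Psi(\zero)=-3\Psi'(\zero)$.
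\end{Remark}

\begin{Theorem}\label{t:single}
For every core, $\LL_0$ is a coupling. For every core and every coupling $\LL$,
\begin{align}
\big\|R_z-R_z^\LL\oplus(-z^{-1}\Lambda)\big\|&\asymp\sigma(Z)+\gap(\LL_0,\LL),\label{single1}\\
\big\|R_z-R_z^\LL\oplus0\big\|&\asymp\sigma_0+\gap(\LL_0,\LL),\label{single2}
\end{align}
with constants depending only on the leads and on $z$. In particular, along any sequence of cores, $\|R_z-R_z^\LL\oplus0\|\to0$ if and only if $\sigma_0\to0$ and $\LL_0\to\LL$.
\end{Theorem}

To compare with \cite{C}, fix a core with distinct Kirchhoff connecting vertices. Exchanging the roles of $p$ and $p'$ in the description of couplings, write its Cauchy data as
\begin{equation}\label{L0}
\LL_0=\{(p,p'):\widehat Pp'=0,\ \widehat P^\perp p=M_0p'\},
\end{equation}
with $\widehat P$ an orthogonal projection and $M_0$ Hermitian in $\Ran\widehat P^\perp$. Then $\Ran\widehat P=\{p:(p,0)\in\LL_0\}=\tau\Ker\mathring H^{in}$. Hence $\widehat\LL:=\{\widehat P^\perp p=0,\ \widehat Pp'=0\}$ is the limit coupling found in \cite{C}.

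\begin{Corollary}\label{c:scale}
In this fixed core, multiply the lengths by $\ve$, and replace $B$ by $\ve^{-2}B(\cdot/\ve)$ and $\Theta_v$ by $\ve^{-1}\Theta_v$. Mark the resulting objects by $\ve$. Then, with constants depending on the core,
\[
\big\|R_z^\ve-R_z^{\widehat\LL}\oplus(-z^{-1}\Lambda^\ve)\big\|\asymp
\begin{cases}\ve^{1/2}&\text{if }\widehat P\ne0,\\ \ve&\text{if }\widehat P=0,\ M_0\ne0,\\ \ve^{3/2}&\text{if }\widehat P=0,\ M_0=0.\end{cases}
\]
\end{Corollary}

Finally, call a coupling $\LL$ \emph{$K$-attainable} if there are cores in $\Cl(\ve_i,K_i,0)$, with $\ve_i\to0$ and $K_i\to K$, along which $\|R_z-R_z^\LL\oplus0\|\to0$.

\begin{Theorem}\label{t:attain}
A $K$-attainable coupling has $\rank P\le\bar k$. Every coupling is $N^2$-attainable by cores with $B=0$ and all vertices of $\delta$-type. Hence, for $N\ge2$, all couplings are $K$-attainable if and only if $K\ge N^2$.
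\end{Theorem}

\section{Resolvent formulae}\label{s:3}
In this section the core is arbitrary, and the constants depend only on the leads and on $z$. Let $V\subset\HH^{in}$ be finite dimensional, let $\Pi$ be the orthogonal projection onto $\HH^{out}\oplus V$, and put $Q=1-\Pi$. The three lemmata are proved in Appendix \ref{a:A}.

\begin{Lemma}\label{l:QR}
One has $\|QR_z\|\asymp\sigma(V)$.
\end{Lemma}

\begin{Lemma}\label{l:cond}
Assume $Z\cap V^\perp=\{0\}$. Then $H-z\Pi$ has a bounded inverse, and
\[
H_V:=\{(\Pi\chi,H\chi):\chi\in D(H),\ QH\chi=0\}
\]
is a self-adjoint linear relation in $\Ran\Pi$. Its resolvent is $R_z^V=\Pi(H-z\Pi)^{-1}\Pi$. This is also the resolvent of an effective Hamiltonian with at most $\dim V$ internal states, and
\[
\|R_z-R_z^V\|\le C\sigma(V),\qquad\|\Pi(R_z-R_z^V)\Pi\|\le C\sigma(V)^2 .
\]
\end{Lemma}

\begin{Lemma}\label{l:gap}
For any two couplings, $\|R_z^\LL-R_z^{\LL'}\|\asymp\gap(\LL,\LL')$.
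\end{Lemma}

\begin{Proposition}\label{p:best}
For every core and every $m$, one has $\inf_{\widetilde H}\|R_z-(\widetilde H-z)^{-1}\|\asymp\sigma_m$, where $\widetilde H$ runs over the effective Hamiltonians with at most $m$ internal states.
\end{Proposition}
\begin{proof}
If $\widetilde H$ acts in $\HH^{out}\oplus V$, then $Q(\widetilde H-z)^{-1}=0$. The error is therefore at least $\|QR_z\|\ge c\sigma_m$.

Conversely, choose $V$ with $\dim V\le m$ and $\sigma(V)=\sigma_m$. A nonzero element of $Z\cap V^\perp$ would give $\sigma(V)=1$. So Lemma \ref{l:cond} applies if $\sigma_m<1$. If $\sigma_m=1$, the trivial bound $2/|\Im z|$ suffices.
\end{proof}

We shall estimate $\sigma_m$ by the min-max principle. If $\|u\|\le t\|\bu\|_\DD$ on a subspace of $\DD$ of codimension at most $m$, then $\sigma_m\le t$. Also, $\sigma_m$ is the largest $t$ such that $\|u\|\ge t\|\bu\|_\DD$ on some subspace of dimension $m+1$.

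\section{Coercivity on the core}\label{s:4}
Fix a core in $\Cl(\ve,K,d)$ and $0<\theta<1$. A finite set $X\subset\widetilde\GG$ is a \emph{$\theta$-set} if it meets every cluster and
\[
\int|\bw|^2\,d\mu\le\theta\|w'\|^2\qquad\text{for all }\bw\in\FF\text{ vanishing on }X.
\]
Such a function $\bw=(w,q)$ has a zero in every cluster, so $\max|\bw|\le\ve^{1/2}\|w'\|$. Together with \eqref{lower}, this gives
\begin{equation}\label{coer}
\|w\|\le\ve\|w'\|,\qquad|q|\le(N\ve)^{1/2}\|w'\|,\qquad\fa[\bw]\ge(1-\theta)\|w'\|^2 .
\end{equation}
If $\bu\in\DD$ vanishes on $X$, then \eqref{weak} with $\bw=\bu$ yields $(1-\theta)\|u'\|\le\ve\|Tu\|+(N\ve)^{1/2}|p'|$. Hence
\begin{equation}\label{basic}
(1-\theta)\|u\|\le\ve^2\|Tu\|+N^{1/2}\ve^{3/2}|p'| .
\end{equation}
If $X$ contains $\tilde v_1,\dots,\tilde v_N$, then $p=0$ and the last term can be omitted.

Small $\theta$-sets come from the next lemma, a variant of the partition argument of \cite{Sol}. It is proved in Appendix \ref{a:B}.

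\begin{Lemma}\label{l:part}
Let $\CC$ be a cluster and $x_0\in\CC$ a point, called the root. There are $n\ge0$ \emph{cut points} $x_1,\dots,x_n\in\CC$ and a partition of $\CC$ into Borel sets $S_0,\dots,S_n$, with $x_0\in S_0$, such that for every real, continuous, edgewise $H^1$ function $f$ on $\CC$:
\begin{itemize}
\item[(a)] $|S_i|\,\mu(S_i)\ge\theta$ for $1\le i\le n$;
\item[(b)] if $0\le i\le n$ and $f(x_i)=0$, then $\int_{S_i}f^2\,d\mu\le\theta\int_{S_i}f'^2\,dx$;
\item[(c)] if $n\ge1$ and $f(x_n)=0$, then $\sup_{S_0}f^2\le|S_0|\int_{S_0}f'^2\,dx$.
\end{itemize}
\end{Lemma}

We apply the lemma to every cluster, always taking $\tilde v_1$ as the root of its own cluster. By (b), the roots and the cut points form a $\theta$-set. By (c), this remains true after the following operation:
\begin{equation}\label{omit}
\text{omit the root of a cluster that has a cut point and satisfies }|S_0|\,\mu(S_0)\le\theta .
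\end{equation}
Let $\nu$ be the total number of cut points and $L_0$ the total length of the sets $S_0$. By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{count}
\nu^2\theta\le(\ve-L_0)\,K/\ve\le K .
\end{equation}

\begin{Proposition}\label{p:sets}
Let $K/(k+1)^2<\theta<1$.
\begin{itemize}
\item[(i)] There is a $\theta$-set with at most $d+\bar k$ points.
\item[(ii)] There is a $\theta$-set with at most $d+N+k$ points that contains $\tilde v_1,\dots,\tilde v_N$.
\end{itemize}
\end{Proposition}
\begin{proof}
By \eqref{count}, $\nu\le k$. The cut points, the points $\tilde v_j$ and the at most $d$ other roots give (ii).

For (i), put $K_\CC=|\CC|\mu(\CC)$ and $k_\CC=\lfloor(K_\CC/\theta)^{1/2}\rfloor$ for each cluster $\CC$. The Cauchy--Schwarz inequality gives $\sum_\CC K_\CC^{1/2}\le K^{1/2}$, so $\sum_\CC k_\CC\le k$. In a cluster with $n$ cut points, the same inequality gives
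\[
\big(|S_0|\,\mu(S_0)\big)^{1/2}+n\,\theta^{1/2}\le K_\CC^{1/2}<(k_\CC+1)\theta^{1/2}.
\]
Thus $n\le k_\CC$, and \eqref{omit} applies if $n=k_\CC\ge1$. In every case $\CC$ needs at most $\max\{1,k_\CC\}$ points. The sum of these numbers is at most $d+1$ if all $k_\CC$ vanish, and at most $d+k$ otherwise.
\end{proof}

\section{Proofs of the main results}\label{s:5}
We fix $\theta_*$ with $K/(k+1)^2<\theta_*<1$, and denote by $X_*$ a $\theta_*$-set with at most $d+\bar k$ points. By Proposition \ref{p:best}, to prove Theorem \ref{t:main} it is enough to estimate the supremum of $\sigma_m$ over $\Cl(\ve,K,d)$.

\subsection{Upper bounds in Theorem \ref{t:main}. Non-critical cases}
The first bound is trivial. If $m\ge d+\bar k$, apply \eqref{basic} to the elements of $\DD$ vanishing on $X_*$. This gives $\sigma_m\le C\ve^{3/2}$. If $m\ge d+N+k$, the set in Proposition \ref{p:sets}(ii) gives $\sigma_m\le C\ve^2$ in the same way.

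Now let $K<1$ and $m=d$. Require $\bu\in\DD$ to vanish at one point of each cluster that does not contain $\tilde v_1$. Then $A:=\max|\bu|\le|p|+\ve^{1/2}\|u'\|$. By \eqref{lower} and \eqref{weak},
\[
\ve\|u'\|^2\le KA^2+\ve\,\fa[\bu]\le KA^2+\ve\|\bu\|_\DD^2 .
\]
Hence $(1-\sqrt K)A\le2\|\bu\|_\DD$. Since $\|u\|\le\ve^{1/2}A$, we obtain $\sigma_d\le C\ve^{1/2}$.

\subsection{Upper bound in Theorem \ref{t:main}. Critical case}
Here $K=k^2\ge1$ and $m=d+N+k-1$. Put $\eta=\ve^{1/3}$ and apply Lemma \ref{l:part} with $\theta=1-\eta$. For small $\ve$ we have $\eta K\le1/2$ and, by \eqref{count}, $\nu\le k$. If $\nu=k$, then \eqref{count} gives $L_0\le\eta\ve$, so in every cluster
\begin{equation}\label{S0}
|S_0|\le\eta\ve,\qquad|S_0|\,\mu(S_0)\le\eta K\le1/2\le\theta .
\end{equation}

Suppose first that $\nu<k$, or that $\nu=k$ and the cluster of $\tilde v_1$ has no cut point. In the second situation, \eqref{omit} removes the root of some other cluster. In both we obtain a $(1-\eta)$-set with at most $m$ points that contains all $\tilde v_j$. Then \eqref{basic} gives $\sigma_m\le\ve^2/\eta=\ve^{5/3}$.

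Suppose now that $\nu=k$ and that the cluster of $\tilde v_1$ has a cut point. Let $X$ consist of all cut points and all roots other than $\tilde v_1$. It is a $(1-\eta)$-set with at most $d+k$ points. Let $\by=(y,q)\in\FF$ vanish on $X$, and let $S_0$ refer to the cluster of $\tilde v_1$. By \eqref{lower}, (b), (c) and \eqref{S0},
\[
\fa[\by]\ge\tfrac12\int_{S_0}|y'|^2dx,\qquad|q_1|^2\le\eta\ve\int_{S_0}|y'|^2dx .
\]
Together with \eqref{coer}, this gives
\begin{equation}\label{two}
\fa[\by]\ge\ve^{-5/3}\|y\|^2,\qquad\fa[\by]\ge\frac{|q_1|^2}{2\eta\ve}.
\end{equation}

Put $s=1/\sigma_m$. We may assume $s\le\ve^{-5/3}/2$, as otherwise there is nothing to prove. Choose a subspace of $\DD$ of dimension $m+1$ on which $\|\bu\|_\DD\le s\|u\|$. Its elements with $p_2=\dots=p_N=0$ form a space of dimension at least $d+k+1$. In this space choose $\by=(y,q,q')$ vanishing on $X$ and $\bu=(u,p,p')$ vanishing on $X_*$, with $\|y\|=\|u\|=1$.

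By \eqref{two} and \eqref{weak}, $2s\le\fa[\by]\le s+|q_1q_1'|$. Therefore
\[
|q_1q_1'|\ge\tfrac12\fa[\by]\ge\max\Big\{s,\frac{|q_1|^2}{4\eta\ve}\Big\}.
\]
It follows that $|q_1|\le4\eta\ve|q_1'|$ and $s\le4\eta\ve|q_1'|^2$. Since $\fa$ is Hermitian, \eqref{weak} also gives
\[
(u,Ty)+\bar p_1q_1'=(Tu,y)+\overline{p_1'}\,q_1 .
\]
Thus $|p_1||q_1'|\le2s+s|q_1|$. Dividing by $|q_1'|$ and using $\eta\ve s\le\ve^{-1/3}/2$, we find
\[
|p_1|\le4(\eta\ve s)^{1/2}+4\eta\ve s\le5\ve^{-1/3}.
\]
Finally, \eqref{coer} for $X_*$ and \eqref{weak} give
\[
(1-\theta_*)\ve^{-2}\le\fa[\bu]\le s(1+|p_1|)\le6s\ve^{-1/3}.
\]
Hence $\sigma_m=1/s\le C\ve^{5/3}$.

\subsection{Lower bounds in Theorem \ref{t:main}}
Let $j\ge0$ be an integer and $0<\eta\le1/4$. Consider the core with $B=0$ made of a Dirichlet vertex $o$ and the following parts.
\begin{itemize}
\item There are $j$ \emph{arms} issuing from $o$, of length $\ell=(1-2\eta)\ve/j$. Their tips have strength $-\alpha$, where $0<\alpha\ell\le1$.
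\item There are $N$ \emph{handles} issuing from $o$, of length $2r=\eta\ve/N$, with Neumann tips. The $i$-th lead is attached to the midpoint of the $i$-th handle, with Kirchhoff conditions.
\item There are $d$ isolated edges with Neumann ends, of total length at most $\eta\ve$.
\end{itemize}
This core belongs to $\Cl(\ve,K,d)$ if $j=0$ or $j\alpha\le K/\ve$. Let $x$ be the distance from $o$. We use three subspaces of $\DD$ with disjoint supports.

The space $\DD_0$ consists of the functions constant on each isolated edge. It has dimension $d$, and $\|\bu\|_\DD=\|u\|$ on it.

The space $\DD_1$ is spanned by the functions equal to $\min\{x,r\}$ on one handle, with $p_i=r$ and $p_i'=1$ on the corresponding lead. It has dimension $N$, and $\|\bu\|_\DD\le C(\eta\ve)^{-3/2}\|u\|$ on it.

The space $\DD_2$ is spanned by the functions equal on one arm to
\[
x-b\,x^3/\ell^2,\qquad b=\frac{1-\alpha\ell}{3-\alpha\ell}\in[0,1/3],
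\]
with $p=p'=0$. The value of $b$ ensures the tip condition $u'(\ell)=\alpha u(\ell)$. This space has dimension $j$, and $\|\bu\|_\DD\le C(1+b\ve^{-2})\|u\|$ on it.

\smallskip
\emph{Order $1$.} Take $j=k$, $\eta=\ve^2$ and, if $k\geq1$, $\alpha=k/\ve$. Then $\alpha\ell=1-2\eta$ and $b\le\eta$. The space $\DD_0\oplus\DD_2$ gives $\sigma_m\ge c$ for $m<d+k$.

\emph{Order $\ve^{1/2}$.} Take $j=0$ and $\eta=1/4$, and change the condition at $o$ to Kirchhoff. The locally constant functions form a space of dimension $d+1$, on which $\|\bu\|_\DD\le C\ve^{-1/2}\|u\|$. So $\sigma_d\ge c\ve^{1/2}$.

\emph{Order $\ve^{3/2}$.} Take $j=k-1$ if $K=k^2\ge1$, and $j=k$ otherwise. Fix $\eta$, independent of $\ve$, with $j^2\le(1-2\eta)K$. If $j\geq1$, take $\alpha=1/\ell$, so that $b=0$. The space $\DD_0\oplus\DD_1\oplus\DD_2$ gives $\sigma_m\ge c\ve^{3/2}$ for $m<d+N+j$. This covers the third case of the theorem.

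\emph{Order $\ve^2$.} Take $j=0$ and $\eta=1/4$. Rescale a fixed $(m+1)$-dimensional subspace of $C_c^\infty(0,1)$ to one half of a handle. This gives $\sigma_m\ge c\ve^2$.

\emph{Order $\ve^{5/3}$.} Take $j=k\geq1$, $\alpha=k/\ve$ and $\eta=\ve^{1/3}$. Then $\|\bu\|_\DD\le C\ve^{-5/3}\|u\|$ on $\DD_0\oplus\DD_2$. To obtain $N$ more dimensions, we couple the handles to an arm.

In the first half of the first arm choose $N$ disjoint closed intervals of length $4h$, away from $o$, where $h=\ell/(10N)$. Let $t_{i,0}<\dots<t_{i,4}$ divide the $i$-th interval into four equal parts, and let $t_i$ be the tip of the $i$-th handle. Restrict $\FF$ by the constraints
\[
\Delta_iw:=w(t_{i,0})-4w(t_{i,1})+6w(t_{i,2})-4w(t_{i,3})+w(t_{i,4})=\eta^{-1/2}w(t_i),\qquad i=1,\dots,N.
\]
In other words, merge these six points into one vertex $v$ with $\Theta_v=0$, where $\Ran P_v$ is defined by continuity at each $t_{i,l}$ and by the constraint. This adds no clusters and no mass to $\mu$. Since $\Delta_i$ annihilates cubic polynomials, \eqref{weak} shows that $\DD_0\oplus\DD_2$ is still contained in $\DD$.

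Let $g_i$ be the piecewise linear function supported in the $i$-th interval with slopes $-1,3,-3,1$. Then $(w',g_i')=\overline{\Delta_iw}$, $\Delta_ig_i=20h$ and $\|g_i\|\asymp\ve^{3/2}$. Extend $g_i$ to the $i$-th handle, linearly on each half, with the values
\[
0,\qquad p_i=20h\eta^{1/2}+r\eta^{-1/2},\qquad20h\eta^{1/2}
\]
at $x=0,r,2r$. The resulting function $\bu_i$ satisfies the constraints, and $Tu_i=0$. For every $\bw=(w,q)$ satisfying them,
\[
\fa(\bw,\bu_i)=\overline{\Delta_iw}+\bar q_i\,\frac{p_i}r-\eta^{-1/2}\big(\overline{w(t_i)}-\bar q_i\big)=\bar q_i\Big(\frac{p_i}r+\eta^{-1/2}\Big).
\]
By \eqref{weak}, $\bu_i\in\DD$ with $p_i'=p_i/r+\eta^{-1/2}\le C\eta^{-1/2}$ and zero data on the other leads. Hence $\|\bu_i\|_\DD\le C\eta^{-1/2}\le C\ve^{-5/3}\|g_i\|$.

Let $\bu=\by+\sum_ia_i\bu_i$ with $\by\in\DD_0\oplus\DD_2$. On the isolated edges and on the second halves of the arms $u=y$, so $\|y\|\le C\|u\|$. Restricting to the first arm then gives $\sum_i|a_i|\|g_i\|\le C\|u\|$. Thus $\|\bu\|_\DD\le C\ve^{-5/3}\|u\|$ on a space of dimension $d+k+N=m+1$.

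All these examples have distinct Kirchhoff connecting vertices. The proof of Theorem \ref{t:main} is complete. \qed

\subsection{Proof of Theorem \ref{t:explicit}}
The min-max principle and \eqref{coer} for $X_*$ give $\la_{m+1}\ge(1-\theta_*)\ve^{-2}$. Let $V$ be the span of $\varphi_1,\dots,\varphi_m$. Then $Z\subset\Ker\mathring H^{in}\subset V$.

Each cluster is connected and has length at least $\kappa\ve$. So every $w$ in the form domain satisfies
\[
\max|w|^2\le(\kappa\ve)^{-1}\|w\|^2+2\|w\|\|w'\| .
\]
Inserting this in \eqref{lower} gives $\|w'\|^2\le2\fa[w]+C\ve^{-2}\|w\|^2$. Consequently,
\begin{equation}\label{high}
\|w\|^2\le C\ve^2\fa[w],\qquad|\tau w|^2\le C\ve\,\fa[w]\qquad\text{if }w\perp V.
\end{equation}
The second bound shows that $(q,Mq)=\sup_{w\perp V}|(\tau w,q)|^2/\fa[w]\le C\ve|q|^2$.

Let $\bu\in\DD$, and let $w$ be the component of $u$ orthogonal to $V$. By \eqref{weak} and \eqref{high},
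\[
\fa[w]=\fa(w,u)=(w,Tu)+(\tau w,p')\le C\fa[w]^{1/2}\big(\ve\|Tu\|+\ve^{1/2}|p'|\big).
\]
Using \eqref{high} again, we get $\sigma(V)\le C\ve^{3/2}$.

Next we identify $H_V$. Let $(\psi,u)\in D(H)$ with $Tu\in V$, and put $a_n=(\varphi_n,u)$. Testing \eqref{weak} with $\varphi_n$ gives
\[
(\varphi_n,Tu)=\la_na_n-(c_n,\Psi'(\zero)).
\]
For $n>m$ the left side vanishes. The expansion of $u$ converges in the form norm, so $\Psi(\zero)=\tau u=\sum_{n\le m}a_nc_n+M\Psi'(\zero)$. Hence $H_V$ is contained in the graph of $H^{[M]}$.

Let $M_1,M_2$ be Hermitian, and let $\chi_1\in D(H^{[M_1]})$ and $\chi_2\in D(H^{[M_2]})$ have outer components $\phi$ and $\psi$. Formula \eqref{green} gives
\begin{equation}\label{MM}
(H^{[M_1]}\chi_1,\chi_2)-(\chi_1,H^{[M_2]}\chi_2)=\big(\Phi'(\zero),(M_2-M_1)\Psi'(\zero)\big).
\end{equation}
So $H^{[M]}$ is symmetric, and it must equal the self-adjoint relation $H_V$. Lemma \ref{l:cond} now gives both estimates for $R_z-R_z^{[M]}$.

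The symmetric operators $H^{[0]}$ and $H^{[M]}$ have the same restriction to $\{\Psi'(\zero)=0\}$, and each extends it by $N$ dimensions. Since $H^{[M]}$ is self-adjoint, so is $H^{[0]}$. Apply \eqref{MM} with $\chi_1=R^{[0]}_{\bar z}g$ and $\chi_2=R_z^{[M]}f$. The boundedness of $\gamma$ gives $|\Phi'(\zero)|\le C\|g\|$ and $|\Psi'(\zero)|\le C\|f\|$. Therefore $\|R_z^{[M]}-R_z^{[0]}\|\le C\|M\|\le C\ve$. \qed

\subsection{Proofs of Theorem \ref{t:single} and Corollary \ref{c:scale}}
Apply Lemma \ref{l:cond} with $V=Z$. Since $Z\subset\Ker H$, the range of $H$ is orthogonal to $Z$. So $QH(\psi,u)=0$ is equivalent to $Tu=0$, and $H_Z$ is the graph of $H_{\LL_0}\oplus0$ in $\HH^{out}\oplus Z$. Its self-adjointness shows that $\LL_0$ is a coupling, and
\[
\big\|R_z-R_z^{\LL_0}\oplus(-z^{-1}\Lambda)\big\|\le C\sigma(Z).
\]
Let $\delta$ be the left side of \eqref{single1}. By Lemma \ref{l:gap} and the triangle inequality,
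\[
\delta\le C\big(\sigma(Z)+\gap(\LL_0,\LL)\big),\qquad\gap(\LL_0,\LL)\le C\big(\delta+\sigma(Z)\big).
\]
Also $\sigma(Z)\le C\|QR_z\|\le C\delta$ by Lemma \ref{l:QR}. This proves \eqref{single1}.

If $Z=\{0\}$, then \eqref{single2} is the same statement. Otherwise $\sigma_0=1$, and the left side of \eqref{single2} lies between $1/|z|$ and $2/|\Im z|$. Since $\gap\le1$, this proves Theorem \ref{t:single}. \qed

\smallskip
For the corollary, the map $(u,p,p')\mapsto(\ve^{-1/2}u(\cdot/\ve),\ve^{-1/2}p,\ve^{-3/2}p')$ takes $\DD$ onto $\DD^\ve$ and is unitary in the first component. The squared norm of the image is
\[
\|u\|^2+\ve^{-4}\|Tu\|^2+\ve^{-1}|p|^2+\ve^{-3}|p'|^2 .
\]
It follows that $\LL_0^\ve$ is given by \eqref{L0} with $\ve M_0$ in place of $M_0$. On $\widehat\LL\times\LL_0^\ve$ the form $\omega$ equals $\ve(q',M_0p')$, so $\gap(\LL_0^\ve,\widehat\LL)\asymp\ve\|M_0\|$.

On the fixed core, the compactness of $\bu\mapsto u$ implies
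\[
\dist(u,Z)\le C\big(\|Tu\|+|p|+|p'|\big).
\]
If $\widehat P=0$, then $Tu=0$ and $p'=0$ already force $u\in Z$, and the inequality holds without $|p|$. Thus $\sigma^\ve(Z^\ve)\le C\ve^{1/2}$ in general, and $\sigma^\ve(Z^\ve)\le C\ve^{3/2}$ if $\widehat P=0$.

For the reverse bounds, test \eqref{sigma} with a solution of $Tu=0$ such that $(p,p')\ne0$, chosen with $p'=0$ if $\widehat P\ne0$. Here $u\notin Z$, because $u$ determines $(p,p')$ at distinct Kirchhoff vertices. The corollary now follows from \eqref{single1}. \qed

\subsection{Proof of Theorem \ref{t:attain}}
Let $\LL$ be $K$-attainable. Choose $K'$ with $K<K'<(k+1)^2$. The approximating cores eventually lie in $\Cl(\ve_i,K',0)$, and we use $\theta_*$ and $X_*$ for this class. By Theorem \ref{t:single}, $\LL_0\to\LL$.

Project $\{(p,\Theta p):p\in\Ran P\}\subset\LL$ orthogonally onto $\LL_0$. For large $i$ we get a space of dimension $\rank P$ on which $|p'|\le C|p|$, with $C$ independent of $i$. Lift it linearly to solutions $\bu\in\DD$ of $Tu=0$. If $\rank P>\bar k$, one of these solutions has $p\ne0$ and vanishes on $X_*$. By \eqref{coer} and \eqref{weak},
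\[
\frac{1-\theta_*}{N\ve_i}\,|p|^2\le\fa[\bu]=(p,p')\le C|p|^2 .
\]
This is impossible for large $i$, which proves the first claim.

The couplings $\{p'=\Theta p\}$ in which all off-diagonal entries of $\Theta$ are nonzero are dense among all couplings. By Lemma \ref{l:gap} and a diagonal argument, it suffices to attain these. Since $(t-\Theta)^{-1}=t^{-1}+t^{-2}\Theta+O(t^{-3})$, we can fix a large $t>0$ such that this matrix has nonzero off-diagonal entries and is strictly diagonally dominant with positive diagonal. For small $\ell$ the same is true of
\[
Y:=\ell^{-2}(t-\Theta)^{-1}-\ell^{-1}.
\]

Join each connecting vertex $v_j$ to a new vertex $b_j$ by an edge of length $\ell$. For $i<j$, join $b_i$ to $b_j$ by an edge of length $1/|Y_{ij}|$. Functions take the value $p_j$ on both ends at $v_j$. At $b_j$ they take the value $-Y_{ij}y_j/|Y_{ij}|$ on the edge coming from $b_i$ with $i<j$, and the value $y_j$ on all other ends. Give $v_j$ the strength $t-1/\ell$, and $b_j$ the strength $Y_{jj}-\sum_{i\ne j}|Y_{ij}|>0$.

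This core is connected and its vertices are of $\delta$-type. Its length is $L=N\ell+O(\ell^2)$, and $\mu(\widetilde\GG)\le N/\ell$. So it lies in $\Cl(L,N^2+O(\ell),0)$. On edgewise linear functions,
\[
\fa[\bu]=\ell^{-1}|p-y|^2+(t-\ell^{-1})|p|^2+(y,Yy).
\]
If $\bu\in\DD$ and $Tu=0$, then \eqref{weak} gives $y=\ell(t-\Theta)p$ and $p'=tp-y/\ell=\Theta p$. Thus $\LL_0=\{p'=\Theta p\}$ exactly. For any $\bu\in\DD$ we have $\|u'\|^2\le\fa[\bu]+|p|^2/\ell$, and therefore
\[
\|u\|\le L^{1/2}|p|+L\|u'\|\le C\ell^{1/2}\|\bu\|_\DD ,
\]
with $C$ independent of $\ell$. Hence $\sigma_0\to0$ as $\ell\to0$, and \eqref{single2} proves the second claim. The last one follows because $\bar k<N$ when $N\geq2$ and $K<N^2$. \qed

\appendix

\section{Proofs of the resolvent formulae}\label{a:A}

\subsection{Proof of Lemma \ref{l:QR}}
Let $\chi=(\psi,u)\in D(H)$ and $\bu=(u,\gamma\psi)$. Then $\|Q\chi\|=\dist(u,V)$ and
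\[
\|\bu\|_\DD\le C(\|\chi\|+\|H\chi\|)\le C\|(H-z)\chi\| .
\]
So $\|QR_z\|\le C\sigma(V)$. Conversely, the right inverse of $\gamma$ extends any $\bu\in\DD$ to some $\chi\in D(H)$ with $\|(H-z)\chi\|\le C\|\bu\|_\DD$. This gives $\sigma(V)\le C\|QR_z\|$. \qed

\subsection{Proof of Lemma \ref{l:cond}}
We have $H-z\Pi=(1+zQR_z)(H-z)$, and $QR_z$ is compact because the core is compact. Suppose $(H-z\Pi)\chi=0$. The imaginary part of the scalar product with $\chi$ gives $\Pi\chi=0$, and then $H\chi=0$. So $\chi=(0,u)$ with $u\in Z\cap V^\perp$, that is, $\chi=0$. By the Fredholm alternative, $G:=(H-z\Pi)^{-1}$ exists and is bounded. This holds for every non-real $z$.

The relation $H_V$ is symmetric, since $(H\chi,\Pi\chi')=(H\chi,\chi')$ when $QH\chi=0$. For $f\in\Ran\Pi$, the vector $\chi=Gf$ satisfies $QH\chi=0$ and $H\chi-z\Pi\chi=f$. Hence $H_V-z$ is onto for all non-real $z$. So $H_V$ is self-adjoint, with resolvent $\Pi G\Pi$.

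Taking $\chi=(\psi,0)$ with $\gamma\psi=0$ shows that $H_V$ contains $H_{min}$, whose domain is dense in $\HH^{out}$. The multivalued part of $H_V$ is orthogonal to its domain, so it is a subspace $V_0\subset V$. The operator part of $H_V$ is then an effective Hamiltonian in $\HH^{out}\oplus(V\ominus V_0)$, and its resolvent extended by zero is $\Pi G\Pi$.

Put $s=\|QR_z\|$. Since $R_z$ is normal, also $\|R_zQ\|=s$. Thus $\|R_z-\Pi R_z\Pi\|\le2s$. If $|z|s\le1/2$, the identity $G=R_z-zR_zQG$ gives first $\|QG\|\le2s$, and then $\|G-R_z\|\le2|z|s^2$. Therefore
\[
\|R_z-R_z^V\|\le3s,\qquad\|\Pi(R_z-R_z^V)\Pi\|\le2|z|s^2 .
\]
If $|z|s>1/2$, bounds of the same form follow from $\|R_z-R_z^V\|\le2/|\Im z|$. Lemma \ref{l:QR} completes the proof. \qed

\subsection{Proof of Lemma \ref{l:gap}}
By \eqref{green},
\[
\big(g,(R_z^\LL-R_z^{\LL'})f\big)=\omega\big(\gamma R_{\bar z}^{\LL'}g,\ \gamma R_z^\LL f\big).
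\]
Since $\gamma$ is bounded and has a bounded right inverse, the image of the unit ball under $\gamma R_z^\LL$ lies between two balls of $\LL$ centered at zero, with positive radii independent of $\LL$. The same holds for $\gamma R_{\bar z}^{\LL'}$. Taking the supremum over $f$ and $g$ proves the lemma. \qed

\section{Proof of the partition lemma}\label{a:B}

If $\CC$ is a point, take $n=0$. Otherwise, detach one end of each edge outside a spanning tree of $\CC$. This produces a metric tree $\TT$ of the same length, on which $f$ is still continuous. The atoms of $\mu$ stay at the original vertices, so the new leaves carry no mass and may be ignored in the partition.

Say that $y$ is a descendant of $x$, and $x$ an ancestor of $y$, if $x$ lies on the path from $x_0$ to $y$. Let $\TT_x$ be the closed set of descendants of $x$, including $x$.

We choose the cut points one at a time. Suppose that $x_1,\dots,x_{i-1}$ have been chosen, all different from $x_0$, and put $\Omega=\TT\setminus\bigcup_{1\le j<i}\TT_{x_j}$. This set is open, contains $x_0$, and contains the ancestors of each of its points. Define
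\[
S(x):=\TT_x\cap\Omega,\qquad F:=\{x\in\Omega\setminus\{x_0\}:|S(x)|\,\mu(S(x))\ge\theta\}.
\]

If $F\ne\emptyset$, it has a point at maximal distance from $x_0$. Indeed, otherwise there is a maximizing sequence $y_l\in F$ moving monotonically along one edge to a point $y$. The sets $S(y_l)$ decrease to $S(y)$, so $|S(y)|\,\mu(S(y))\ge\theta$. In particular $S(y)\neq\emptyset$, whence $y\in\Omega$ and $y\in F$, a contradiction. Let $x_i$ be such a farthest point, and put $S_i=S(x_i)$.

If $F=\emptyset$, stop and put $n=i-1$ and $S_0=\Omega$. The sets $S_i$ are disjoint and satisfy (a). By the Cauchy--Schwarz inequality, the process stops after at most $(|\CC|\mu(\CC)/\theta)^{1/2}$ choices.

To prove (b), let $0\le i\le n$ and let $D$ be a component of $S_i\setminus\{x_i\}$. It begins with a segment issuing from $x_i$. At the stage where $S_i$ is defined, no point $x$ of this segment lies in $F$. As $x\to x_i$ along the segment, $S(x)$ increases to $D$. Hence $|D|\,\mu(D)\le\theta$. If $f(x_i)=0$, then
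\[
\int_Df^2\,d\mu\le\mu(D)\sup_Df^2\le\mu(D)\,|D|\int_Df'^2\,dx\le\theta\int_Df'^2\,dx .
\]
A possible atom at $x_i$ contributes nothing, and summing over $D$ gives (b).

Finally, $S_0$ is connected. If $n\ge1$, it contains all proper ancestors of $x_n$, so $x_n$ lies in its closure. Integrating $f'$ along the path from $x_n$ to a point of $S_0$ gives (c). \qed

\end{document}
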